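\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\Sn}{\mathfrak S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Wheel conditions of arbitrary order at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q,t$ be arbitrary roots of unity, and take the numbers $tq^s$ as the wheel set. We find a basis and the character of the space of symmetric polynomials which, for every $j$, vanish to a prescribed order when the variables contain $j$ disjoint wheels. Simple vanishing on one wheel, for $q,t$ of coprime orders, was treated by Feigin, Jimbo, Miwa, Mukhin and Takeyama. We also extend the theorem of Feigin, Jimbo, Miwa and Mukhin for $t^{k+1}q^{r-1}=1$ from generic parameters to all parameters with no shorter resonance. At roots of unity the wheels then acquire explicit multiplicities.
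\end{abstract}
\maketitle

\section{Introduction: wheels and orders of vanishing}

Let $\mc S$ be a finite set of non-zero complex numbers. A \emph{wheel} of length $l$ for $\mc S$ is a sequence $(x_1,\dots,x_l)$ of non-zero numbers such that the ratios
\[
x_2/x_1,\quad\dots,\quad x_l/x_{l-1},\quad x_1/x_l
\]
all lie in $\mc S$. The polynomials in $\Lambda_n=\C[x_1,\dots,x_n]^{\Sn_n}$ which vanish whenever some of the variables form a wheel make up a graded ideal. For a graded subspace $F\subset\Lambda_n$ we write $\ch F=\sum_d(\dim F_d)v^d$. The problem is to find bases and characters of such ideals.

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} solved it for $\mc S=\{t,tq,\dots,tq^{r-1}\}$, where $(q,t)$ is generic subject to $t^{k+1}q^{r-1}=1$. Their basis consists of the Macdonald polynomials indexed by the \emph{$(k,r,n)$-admissible} partitions, those with $\la_i-\la_{i+k}\ge r$ for $1\le i\le n-k$. A bosonic formula counting these partitions is given in \cite{FJLMM}. Conditions on several wheels, again for generic parameters, were studied in \cite{KMSV,Ka}.

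In \cite{FJMMT} the same authors and Takeyama took $q$ and $t$ to be roots of unity of coprime orders, and
\begin{equation}\label{coset}
\mc S=\{t,tq,\dots,tq^{M-1}\},\qquad M=\text{the order of }q.
\end{equation}
(Their $r-1$ is our $M$.) They built a basis from Hall--Littlewood polynomials in $x_1^M,\dots,x_n^M$ and computed the character.

We drop the coprimality and allow any number of wheels and any orders of vanishing. Let $q,t$ be roots of unity and let $\mc S$ be as in \eqref{coset}. If $t^M=1$, every non-zero number is a wheel and the ideal is zero. So let $t^M$ have order $k+1\ge2$. The shortest wheels then have length $k+1$, and every wheel contains a shortest one. Put $J=\lfloor n/(k+1)\rfloor$. For $N=(N_1,\dots,N_J)\in\Z_{\ge0}^J$, let
\[
F_n(N;\mc S)\subset\Lambda_n
\]
consist of the polynomials which, for each $j$, vanish to order at least $N_j$ wherever the variables contain $j$ disjoint wheels of length $k+1$. The usual wheel condition is the case $N=(1,0,\dots,0)$.

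For a partition $\la=(\la_1,\dots,\la_n)$ put
\begin{equation}\label{gamma}
\gamma_j(\la)=\min\sum_{a=1}^j(\la_{i_a}-\la_{i_a+k}),
\end{equation}
the minimum being over $i_1,\dots,i_j\in\{1,\dots,n-k\}$ with $i_{a+1}>i_a+k$. Our main results, Theorems \ref{basis} and \ref{char}, give a basis of $F_n(N;\mc S)$ and the formula
\begin{equation}\label{main}
\ch F_n(N;\mc S)=\prod_{s=1}^n\frac{1-v^{sM}}{1-v^s}
\sum_{\la:\ \gamma_j(\la)\ge N_j\ \forall j}v^{M|\la|}.
\end{equation}
When only one $N_j$ is non-zero, the basis is given explicitly by products of Hall--Littlewood polynomials. For general $N$ we obtain it from one basis of $\Lambda_n$ which is adapted to all $N$ at once, but we have no closed formula for its elements.

Our second result relates the generic case to the case of roots of unity. Suppose only that
\begin{equation}\label{min}
t^{k+1}q^{r-1}=1,\qquad t^bq^a\ne1\quad(1\le b\le k,\ 0\le a\le r-1).
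\end{equation}
This covers the parameters of both \cite{FJMM} and \cite{FJMMT}. Theorem \ref{limit} identifies the limit of the space of \cite{FJMM} at every such point: it is defined by vanishing on wheels with explicit multiplicities. Consequently the character formula of \cite{FJMM} holds for simple vanishing if and only if the order of $q$ is at least $r$.

Two related problems are not solved here. One is to find the character for simple vanishing on the planes of \cite{FJMM} when the order of $q$ is less than $r$. The other is to impose vanishing only on wheels for \eqref{coset} of a fixed non-minimal length. The latter is what results if one drops coprimality in \cite{FJMMT} but keeps the codimension of the diagonals. We show in Section \ref{long} that the product formula is false for it.

For $M=1$, write $\prod_i(y-x_i)=\sum_{a=0}^ky^aA_a(y^{k+1})$. The wheel locus is then the locus where $A_0,\dots,A_k$ have a common root. A Gr\"obner basis for the radical ideal of such a locus, for polynomials of equal degrees, is given in \cite{CMSS}. Our treatment of higher orders is modelled on the theory of symbolic powers of determinantal ideals \cite{DEP,C,S}, and we use Frobenius splitting in the manner of \cite{Kn,DMN}. Slim partitions and the substitution $x_i\mapsto x_i^M$ come from \cite{FJMMT}.

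Section 2 fixes notation. Section 3 treats $q=1$, and Section 4 deduces the main results. Section 5 deals with the limit of the generic case.

\section{Symmetric polynomials}

\subsection{Partitions}
Let $\pi_n$ be the set of integer sequences $\la_1\ge\dots\ge\la_n\ge0$, and put $\la_{n+1}=0$. We write $\la+\mu$ for the componentwise sum and $\la\cup\mu$ for the union of parts. The dominance order is denoted by $>$. The lexicographic order on $\pi_n$, which refines it, is denoted by $\succ$. We have
\begin{equation}\label{lex}
\mu\succ\nu\quad\Longrightarrow\quad\mu+\kappa\succ\nu+\kappa,\qquad\mu\cup\kappa\succ\nu\cup\kappa .
\end{equation}

A \emph{window} is a set $\{a+1,\dots,a+k+1\}\subset\{1,\dots,n\}$. Its \emph{span} in $\la$ is $\la_{a+1}-\la_{a+k+1}$. Thus $\gamma_j(\la)$ is the least total span of $j$ disjoint windows. We put $\gamma_0=0$. The largest number of disjoint windows of span zero is
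\[
w(\la)=\sum_{i\ge0}\Bigl\lfloor\frac{\#\{a:\la_a=i\}}{k+1}\Bigr\rfloor .
\]

\subsection{Leading partitions and orders}
Let $m_\la$ and $e_i$ be the monomial and elementary symmetric polynomials, and put
\[
E_\la=\prod_{i=1}^ne_i^{\la_i-\la_{i+1}}=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu .
\]
The \emph{leading partition} $L(f)$ of $f\ne0$ is the lexicographically largest $\la$ such that $m_\la$, or equivalently $E_\la$, occurs in $f$. We have $L(fg)=L(f)+L(g)$. If $F$ is a graded subspace, then choosing one homogeneous element of $F$ for each leading partition that occurs in $F$ gives a basis of $F$.

We write $\ord_xf$ for the order of vanishing of $f$ at $x\in\C^n$. On a linear subspace its minimum is attained on a dense open set. If the coordinates of $x$ are distinct, then $e_1,\dots,e_n$ are local coordinates at $x$, because their Jacobian is the Vandermonde determinant.

\subsection{Hall--Littlewood polynomials}
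For $\mu\in\pi_n$ with stabilizer $\Sn_\mu$, the Hall--Littlewood polynomial is
\begin{equation}\label{HL}
P_\mu(x;t)=\sum_{\sigma\in\Sn_n/\Sn_\mu}\sigma\Bigl(x^\mu\prod_{\mu_a>\mu_b}\frac{x_a-tx_b}{x_a-x_b}\Bigr).
\end{equation}
It equals $m_\mu$ plus a combination of the $m_\nu$, $\nu<\mu$, whose coefficients are polynomials in $t$ over $\Z$ \cite[III.2]{Mac}. In particular it is defined for every $t\in\C$, whatever the multiplicities in $\mu$.

\section{The case $q=1$}

\subsection{An upper bound for the order}
In this section $t$ is a primitive root of unity of order $k+1$, and $\mc S=\{t\}$. For $1\le j\le J$, split the variables into groups $X_1,\dots,X_j$ of size $k+1$ and a remaining group $X'$. Let $V_j\subset\C^n$ be the subspace on which each $X_a$ is proportional to $(1,t,\dots,t^k)$. It has codimension $jk$, and its generic point has distinct non-zero coordinates. Let $\ord_jf$ be the order of $f$ along $V_j$. Then
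\[
F_n(N;\{t\})=\{f\in\Lambda_n:\ \ord_jf\ge N_j\ \text{ for all }j\}.
\]

\begin{prop}\label{upper}
If $f\ne0$, then $\ord_jf\le\gamma_j(L(f))$.
\end{prop}
\begin{proof}
Let $f=\sum c_\mu m_\mu$ and $\la=L(f)$. Choose $j$ disjoint windows of total span $\gamma_j(\la)$. Let $\nu^1,\dots,\nu^j\in\pi_{k+1}$ be the corresponding pieces of $\la$, and let $\kappa$ consist of the other parts. We have
\[
f=\sum c_{\mu^1\cup\dots\cup\mu^j\cup\kappa'}\;m_{\mu^1}(X_1)\cdots m_{\mu^j}(X_j)\,m_{\kappa'}(X').
\]
Rewrite each $m_{\mu^a}(X_a)$ in the basis $E_\nu(X_a)$. Only $\nu\preceq\mu^a$ occur. By \eqref{lex} and the maximality of $\la$, the coefficient of
\begin{equation}\label{term}
E_{\nu^1}(X_1)\cdots E_{\nu^j}(X_j)\,m_\kappa(X')
\end{equation}
in $f$ is $c_\la\ne0$.

At a generic point of $V_j$, the functions $e_i(X_a)$ and the variables $X'$ are local coordinates. In them, $V_j$ is given by $e_i(X_a)=0$ for $1\le i\le k$ and $1\le a\le j$. So $\ord_jf$ is the least degree, in these $jk$ coordinates, of a term of $f$. The term \eqref{term} has degree $\gamma_j(\la)$.
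\end{proof}

\subsection{Products of Hall--Littlewood polynomials}

\begin{lem}\label{HLord}
We have $\ord_jP_\mu(x;t)\ge j-w(\mu)$.
\end{lem}
\begin{proof}
A term of \eqref{HL} assigns the parts of $\mu$ to the variables as exponents. Its denominator is non-zero at a generic point of $V_j$. The exponent can be constant on at most $w(\mu)$ of the groups $X_1,\dots,X_j$. Going round any other group, we find indices $a,b$ such that $x_a=tx_b$ on $V_j$ and $x_a$ has the larger exponent. Each such group contributes a vanishing factor $x_a-tx_b$.
\end{proof}

The next lemma is a min--max statement of the kind found in \cite{GK}.

\begin{lem}\label{deal}
Let $\la\in\pi_n$ and $\gamma_j(\la)>0$. There is a decomposition $\la=\mu^1+\dots+\mu^h$ into partitions such that
\[
\sum_{i=1}^h\bigl(j-w(\mu^i)\bigr)\ge\gamma_j(\la).
\]
\end{lem}
\begin{proof}
Write $\gamma_i=\gamma_i(\la)$. We first show that $2\gamma_i\le\gamma_{i-1}+\gamma_{i+1}$ for $1\le i<J$. Take optimal families of $i-1$ and of $i+1$ windows, and list all $2i$ windows by increasing first index. Of three consecutive entries, two come from the same family, so the first and the third are disjoint. Hence the odd entries and the even entries each form a family of $i$ disjoint windows, which gives the inequality.

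Put $h=\gamma_j-\gamma_{j-1}$. By convexity, $h>0$ and $hi-\gamma_i$ is maximal at $i=j$. For $0\le b\le n$, let $\phi(b)$ be the maximum of $\sum(h-\text{span})$ over all families of disjoint windows in $\{1,\dots,b\}$, including the empty one. Then $\phi$ is non-decreasing, $\phi(0)=0$, $\phi(n)=hj-\gamma_j$, and
\begin{equation}\label{pot}
\phi(a+k+1)-\phi(a)+\la_{a+1}-\la_{a+k+1}\ge h\qquad(0\le a\le n-k-1).
\end{equation}

Form a row of tokens as follows. For $b=1,\dots,n$ in turn, lay down $\phi(b)-\phi(b-1)$ white tokens and then $\la_b-\la_{b+1}$ black tokens, all labelled $b$. Deal the row cyclically to $h$ players. Define $\mu^i\in\pi_n$ by letting $\mu^i_b-\mu^i_{b+1}$ be the number of black tokens labelled $b$ which go to player $i$. Then $\sum_i\mu^i=\la$.

The white tokens labelled $a+1,\dots,a+k+1$ and the black tokens labelled $a+1,\dots,a+k$ are consecutive in the row. By \eqref{pot}, every player receives one of them. If this window has span zero in $\mu^i$, the token received by player $i$ is white. So $w(\mu^i)$ is at most the number of white tokens of player $i$. Therefore $\sum_iw(\mu^i)\le\phi(n)=hj-\gamma_j$.
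\end{proof}

With the partitions just constructed, put $H^{(j)}_\la=\prod_iP_{\mu^i}(x;t)$. If $\gamma_j(\la)=0$, put $H_\la^{(j)}=P_\la(x;t)$. Proposition \ref{upper} and the two lemmas give
\begin{equation}\label{H}
L(H^{(j)}_\la)=\la,\qquad\ord_jH^{(j)}_\la=\gamma_j(\la).
\end{equation}

There is also a simpler construction for admissible partitions. If $\la$ is $(k,r,n)$-admissible, put
\begin{equation}\label{floor}
H_{\la,r}=\prod_{i=0}^{r-1}P_{\lfloor(\la+i)/r\rfloor}(x;t),
\end{equation}
where $i$ is added to every part and the floor is taken in each component. The $r$ partitions here add up to $\la$, and none has a window of span zero. Hence
\begin{equation}\label{floorord}
L(H_{\la,r})=\la,\qquad\ord_jH_{\la,r}\ge jr\quad(1\le j\le J).
\end{equation}

\subsection{A basis adapted to all orders}
The polynomial $H_\la^{(j)}$ attains the bound of Proposition \ref{upper} for one value of $j$. We now attain it for all $j$ together.

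\begin{prop}\label{simul}
For every $\la\in\pi_n$ there is a homogeneous $f_\la\in\Lambda_n$ with $L(f_\la)=\la$ and $\ord_jf_\la=\gamma_j(\la)$ for all $1\le j\le J$.
\end{prop}
\begin{proof}
Write $\gamma_j=\gamma_j(\la)$. We look for $f=m_\la+\sum c_\mu m_\mu$, the sum being over $\mu\prec\la$ with $|\mu|=|\la|$, such that $\ord_jf\ge\gamma_j$ for all $j$. Expanding $f$ in linear coordinates adapted to each $V_j$ turns this into a finite linear system for the $c_\mu$ over the ring $\Z[t]\subset\C$. If the system has no complex solution, some $\Z[t]$-linear combination of its equations reads $0=c$ with $c$ a non-zero integer.

It therefore suffices to solve the system over $K=\overline{\mathbb F}_p$ for all primes $p\equiv1\pmod{k+1}$ with $p>\gamma_J$, sending $t$ to an element of order $k+1$. We define $V_j$ and $\ord_j$ over $K$ as before. Reduction modulo $p$ does not decrease orders, and it preserves the leading partitions in \eqref{H} and \eqref{floorord}.

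Every $g\in K[e_1,\dots,e_n]$ can be written uniquely as
\[
g=\sum_{0\le a_1,\dots,a_n<p}g_a^{\,p}\,e_1^{a_1}\cdots e_n^{a_n}.
\]
Put $T(g)=g_{(p-1,\dots,p-1)}$. The map $T$ is additive, takes homogeneous polynomials to homogeneous ones, and satisfies $T(u^pg)=uT(g)$. Let $\rho=(n,n-1,\dots,1)$, so that $E_\rho=e_1\cdots e_n$. Then $E_\mu$ occurs in $T(g)$ exactly when $E_{p\mu+(p-1)\rho}$ occurs in $g$. Hence
\begin{equation}\label{Tlead}
L(g)=p\la+(p-1)\rho\quad\Longrightarrow\quad L(T(g))=\la .
\end{equation}

We claim that for $m\ge1$,
\begin{equation}\label{Tord}
\ord_jg>p(m-1)+(p-1)jk\quad\Longrightarrow\quad\ord_jT(g)\ge m .
\end{equation}
Let $(R,\mathfrak m)$ be the localization of $K[e_1,\dots,e_n]$ at the prime ideal of polynomials vanishing on $V_j$. It is a regular local ring of dimension $jk$. The map $x\mapsto(e_1,\dots,e_n)$ is \'etale at the generic point of $V_j$, so $\ord_j$ is the $\mathfrak m$-adic order. Extend $T$ to $R$ by $T(g/u)=T(gu^{p-1})/u$.

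Let $u_1,\dots,u_{jk}$ generate $\mathfrak m$. If $\sum b_i>p(m-1)+(p-1)jk$, then $\sum\lfloor b_i/p\rfloor\ge m$. So $\prod u_i^{b_i}$ is divisible by the $p$-th power of an element of $\mathfrak m^m$. This proves \eqref{Tord}.

The partition $\rho$ is $(k,k,n)$-admissible. By \eqref{floorord}, the polynomial $\Phi=H_{\rho,k}$ has $L(\Phi)=\rho$ and $\ord_i\Phi\ge ik$ for all $i$. Among the homogeneous $f$ over $K$ with $L(f)=\la$, choose one which maximizes the sum of the numbers
\[
n_i=\min(\ord_if,\gamma_i),\qquad 1\le i\le J.
\]
Suppose that $n_j<\gamma_j$ for some $j$, and put
\[
g=\Phi^{p-1}f^{p-1}H_\la^{(j)} .
\]
By \eqref{Tlead}, $L(T(g))=\la$. Since $n_i\le\gamma_J<p$, we have for every $i$
\[
\ord_ig\ge(p-1)ik+(p-1)n_i>(p-1)ik+p(n_i-1).
\]
For $i=j$, \eqref{H} gives more:
\[
\ord_jg\ge(p-1)jk+(p-1)n_j+\gamma_j>(p-1)jk+pn_j .
\]
By \eqref{Tord}, $\ord_iT(g)\ge n_i$ for all $i$, and $\ord_jT(g)\ge n_j+1$. This contradicts the choice of $f$. So the system is solvable over $K$, and hence over $\C$. Proposition \ref{upper} turns the inequalities $\ord_jf\ge\gamma_j$ into equalities.
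\end{proof}

\begin{prop}\label{q=1}
The polynomials $f_\la$ with $\gamma_j(\la)\ge N_j$ for all $j$ form a basis of $F_n(N;\{t\})$. If $N_j$ is the only non-zero entry of $N$, one may replace $f_\la$ by $H^{(j)}_\la$. If $N=(r,0,\dots,0)$ with $r\ge1$, one may replace it by $H_{\la,r}$.
\end{prop}
\begin{proof}
These polynomials lie in the space. By Proposition \ref{upper}, their leading partitions are all the leading partitions that occur in it.
\end{proof}

\section{The case of arbitrary $q$}

\subsection{The Frobenius homomorphism}
Let $q$ have order $M$, and put $(\mc Ff)(x)=f(x_1^M,\dots,x_n^M)$. As in \cite{FJMMT}, call $\mu\in\pi_n$ \emph{slim} if $\mu_i-\mu_{i+1}<M$ for $1\le i\le n$. There are $M^n$ slim partitions, and
\begin{equation}\label{slim}
\sum_{\mu\text{ slim}}v^{|\mu|}=\prod_{s=1}^n\frac{1-v^{sM}}{1-v^s}.
\end{equation}
For each of them choose a homogeneous $g_\mu\in\Lambda_n$ with $L(g_\mu)=\mu$, for instance $m_\mu$. Every partition is uniquely of the form $M\la+\mu$ with $\mu$ slim. Comparing leading partitions, we see that every $f\in\Lambda_n$ has a unique expression
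\begin{equation}\label{expand}
f=\sum_{\mu\text{ slim}}g_\mu\,\mc F(f^\mu),\qquad f^\mu\in\Lambda_n .
\end{equation}

The next lemma sharpens the separation of points used in \cite[Section 4.3]{FJMMT}.

\begin{lem}\label{frob}
Let $y\in\C^n$ have distinct non-zero coordinates. Then
\[
\min\{\ord_xf:\ x_i^M=y_i\text{ for all }i\}=\min_\mu\ord_yf^\mu .
\]
\end{lem}
\begin{proof}
Fix one point $x$ over $y$. The points over $y$ are $q^sx=(q^{s_1}x_1,\dots,q^{s_n}x_n)$ with $s\in(\Z/M)^n$. They lie in distinct $\Sn_n$-orbits, so evaluation at them maps $\Lambda_n$ onto $\C^{M^n}$. Each $\mc F(f^\mu)$ takes the same value at all these points. By \eqref{expand}, the square matrix $(g_\mu(q^s\xi))_{s,\mu}$ is therefore invertible at $\xi=x$, and hence near $x$. Since
\[
f(q^s\xi)=\sum_\mu g_\mu(q^s\xi)\,f^\mu(\xi_1^M,\dots,\xi_n^M),
\]
the germs at $x$ of the functions $f(q^s\xi)$ and of the functions $\mc F(f^\mu)(\xi)$ generate the same ideal. Finally, $\xi\mapsto(\xi_1^M,\dots,\xi_n^M)$ is a local isomorphism at $x$.
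\end{proof}

\subsection{The main results}
Let $t$ be any root of unity such that $\tau=t^M$ has order $k+1\ge2$, and let $\mc S$ be the set \eqref{coset}. Let $f_\la$, $H^{(j)}_\la$ and $H_{\la,r}$ be the polynomials of Section 3, with $\tau$ in place of $t$.

\begin{theorem}\label{basis}
For every $N\in\Z_{\ge0}^J$, the polynomials
\[
g_\mu\,\mc F(f_\la),\qquad\mu\text{ slim},\quad\gamma_j(\la)\ge N_j\ \ (1\le j\le J),
\]
form a basis of $F_n(N;\mc S)$. If $N_j$ is the only non-zero entry of $N$, then $f_\la$ may be replaced by the product $H_\la^{(j)}$ of Hall--Littlewood polynomials.
\end{theorem}
\begin{proof}
We have $x'/x\in\mc S$ if and only if $x'^M=\tau x^M$. So a sequence is a wheel for $\mc S$ exactly when its $M$-th powers form a wheel for $\{\tau\}$. The preimage of $V_j$ under $x\mapsto(x_1^M,\dots,x_n^M)$ is a finite union of linear subspaces. In each of them, the points whose $M$-th powers are distinct and non-zero are dense. By Lemma \ref{frob}, $f$ belongs to $F_n(N;\mc S)$ if and only if every $f^\mu$ in \eqref{expand} belongs to $F_n(N;\{\tau\})$. Now apply Proposition \ref{q=1}.
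\end{proof}

Together with \eqref{slim}, this gives the character.

\begin{theorem}\label{char}
For every $N$, the character of $F_n(N;\mc S)$ is given by \eqref{main}. \qed
\end{theorem}

We record two special cases.

\begin{cor}\label{power}
For $r\ge1$, the symmetric polynomials vanishing to order at least $r$ on all wheels for $\mc S$ have the basis
\[
g_\mu(x)\prod_{i=0}^{r-1}P_{\lfloor(\la+i)/r\rfloor}(x_1^M,\dots,x_n^M;t^M),
\]
where $\mu$ is slim and $\la$ is $(k,r,n)$-admissible. They form the $r$-th power of the ideal of symmetric polynomials vanishing on all wheels.
\end{cor}
\begin{proof}
Use the basis $H_{\la,r}$ in the proof of Theorem \ref{basis}. Each of the $r$ factors vanishes on all wheels, so the space lies in the $r$-th power. The reverse inclusion is clear.
\end{proof}

For $r=1$ and $q,t$ of coprime orders, this basis is the one found in \cite{FJMMT}.

\begin{cor}
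The symmetric polynomials vanishing whenever the variables contain $j$ disjoint wheels have the character $b_n(v^M)\prod_{s=1}^n\frac{1-v^{sM}}{1-v^s}$, where
\[
\sum_{n\ge0}b_n(v)z^n=\prod_{s\ge0}\frac{1-(v^sz)^{k+1}}{1-v^sz}\;
\sum_{a=0}^{j-1}\frac{z^{(k+1)a}}{\prod_{i=1}^a(1-v^{(k+1)i})}.
\]
\end{cor}
\begin{proof}
The condition $\gamma_j(\la)\ge1$ means $w(\la)<j$. To count such partitions, divide each multiplicity in $\la$ by $k+1$ with remainder.
\end{proof}

\subsection{Longer wheels}\label{long}
Let $d\ge2$ and $n=d(k+1)$, and impose vanishing only on the wheels of length $n$. For $M=1$ these are the solutions of $\prod_i(y-x_i)=(y^{k+1}-\xi)^d$, and the quotient of $\Lambda_n$ by the resulting ideal is $\C[\xi]$.

For general $M$ the quotient is a finite torsion-free, hence free, $\C[\xi]$-module. Its rank is the number of unordered wheels over $\xi=1$, which is $\binom{M+d-1}{d}^{k+1}$. If the character were obtained from the case $M=1$ as in \eqref{main}, the rank would be $M^{d(k+1)}$. That is strictly larger when $M\ge2$. So the analogue of Theorem \ref{char} fails for this ideal.

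\section{The limit of the generic case}

\subsection{The depth of a wheel}
Fix $k\ge1$, $r\ge2$ and $q,t\in\C^\times$ satisfying \eqref{min}. Let $M\le\infty$ be the order of $q$. In this section a \emph{wheel} means a sequence of non-zero numbers $(x_1,\dots,x_{k+1})$ with
\[
x_{i+1}=tq^{s_i}x_i\quad(x_{k+2}:=x_1),\qquad0\le s_i<M,\qquad|s|=\sum_{i=1}^{k+1}s_i\le r-1 .
\]
These are the configurations considered in \cite{FJMM}, with the exponents reduced modulo $M$. Since $q^{|s|}=q^{r-1}$, we have $|s|=r-1-cM$ for an integer $c\ge0$, where $c=0$ if $M=\infty$. We call $c$ the \emph{depth} of the wheel.

Let $G_n\subset\Lambda_n$ be the graded ideal of polynomials that vanish to order at least $c+1$ wherever the first $k+1$ variables form a wheel of depth $c$.

\begin{lem}\label{distinct}
The entries of a wheel are distinct, and the set of entries determines the wheel up to cyclic rotation.
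\end{lem}
\begin{proof}
An equality $x_i=x_j$ with $1\le i<j\le k+1$ would give a relation excluded by \eqref{min}. Suppose that $tq^ax_i=x_j$ with $0\le a<s_i$. Then $x_j$ is not the successor of $x_i$, because $s_i<M$. So we can go from $x_j$ to $x_i$ along the wheel in at most $k-1$ steps and return to $x_j$ by the factor $tq^a$. This again contradicts \eqref{min}. Hence the successor of $x_i$ is the first entry to appear in the sequence $tx_i,\ tqx_i,\ tq^2x_i,\dots$.
\end{proof}

\subsection{The case $n=k+1$}

\begin{prop}\label{small}
If $f\in G_{k+1}$ is non-zero, then $L(f)$ is $(k,r,k+1)$-admissible.
\end{prop}
\begin{proof}
We first construct elements of $G_{k+1}$. Put $A(y)=\prod_{i=1}^{k+1}(1-x_iy)$ and consider the map
\[
B(y)\longmapsto A(y)B(y)-A(ty)B(qy)
\]
on polynomials of degree less than $r$. Since $t^{k+1}q^{r-1}=1$, its image lies in the span of $y,\dots,y^{k+r-1}$. Its matrix is
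\[
\Theta_{hb}=(-1)^{h-b}(1-t^{h-b}q^b)\,e_{h-b}\qquad(1\le h\le k+r-1,\ 0\le b\le r-1),
\]
where $e_0=1$, and $e_i=0$ for $i<0$ or $i>k+1$.

At a wheel with exponents $s$ and depth $c$, take the polynomial
\[
B_0(y)=\prod_{i=1}^{k+1}\prod_{a=0}^{s_i-1}(1-tq^ax_iy),
\]
which also appears in \cite[Section 3.2]{FJMM}. It satisfies $B_0(qy)/B_0(y)=A(y)/A(ty)$. So the kernel of $\Theta$ contains $B_0,\ y^MB_0,\dots,\ y^{cM}B_0$, and every $r\times r$ minor of $\Theta$ vanishes there to order at least $c+1$. Thus the ideal $\mathfrak a$ generated by these minors lies in $G_{k+1}$.

Given $1\le i_0\le\dots\le i_{r-1}\le k$, take the minor with rows $h_b=i_b+b$. It is homogeneous. By \eqref{min}, its diagonal term is a non-zero multiple of $e_{i_0}\cdots e_{i_{r-1}}=E_\la$. If $h<h'$ and $b<b'$, then $h-b$ and $h'-b'$ lie strictly between $h-b'$ and $h'-b$ and have the same sum. So for a permutation $\sigma\ne1$, the sorted sequence $(h_{\sigma(b)}-b)_b$ strictly dominates the sorted sequence $(i_b)_b$. Conjugation of partitions reverses dominance, so every other term of the minor is a multiple of some $E_\mu$ with $\mu<\la$.

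If $\la$ is admissible, then $E_\la$ is divisible by such a product $e_{i_0}\cdots e_{i_{r-1}}$. So every admissible partition is the leading partition of a homogeneous element of $\mathfrak a$. Let $U$ be the span of the $E_\la$ with $\la_1-\la_{k+1}<r$. It follows that $\Lambda_{k+1}=\mathfrak a+U$. It also follows that an element of $G_{k+1}$ with non-admissible leading partition can be reduced modulo $\mathfrak a$ to a non-zero element of $U\cap G_{k+1}$. It remains to prove that $U\cap G_{k+1}=0$.

Pass to $R=\Lambda_{k+1}/(e_{k+1}-1)=\C[e_1,\dots,e_k]$. The image of $U$ is the space $R_{<r}$ of polynomials of total degree less than $r$ in $e_1,\dots,e_k$. Each homogeneous component of $U$ maps injectively. By Lemma \ref{distinct}, $G_{k+1}$ maps into
\[
\mathfrak b=\bigcap_W\mathfrak m_W^{c(W)+1},
\]
where $W$ runs over the unordered wheels with product $1$, and $\mathfrak m_W\subset R$ is the corresponding maximal ideal. Since $\Lambda_{k+1}=\mathfrak a+U$, the map $R_{<r}\to R/\mathfrak b$ is onto.

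For each exponent vector $s$ there are $k+1$ values of $x_1$ which give product $1$. By Lemma \ref{distinct}, each $W$ arises in exactly $k+1$ ways. Therefore
\[
\dim R/\mathfrak b=\sum_s\binom{c(s)+k}{k}=\binom{r-1+k}{k}=\dim R_{<r}.
\]
The middle equality holds because a vector in $\Z_{\ge0}^{k+1}$ with sum $r-1$ is uniquely of the form $s+Mb$, with $b\in\Z_{\ge0}^{k+1}$ and $|b|=c(s)$. So $R_{<r}\cap\mathfrak b=0$. As $U$ and $G_{k+1}$ are graded, $U\cap G_{k+1}=0$.
\end{proof}

\begin{cor}\label{lead}
If $f\in G_n$ is non-zero, then $L(f)$ is $(k,r,n)$-admissible.
\end{cor}
\begin{proof}
Write $L(f)=\nu\cup\kappa$, where $\nu$ consists of the parts in a given window. The coefficient of $x_{k+2}^{\kappa_1}\cdots x_n^{\kappa_{n-k-1}}$ in $f$ belongs to $G_{k+1}$. By \eqref{lex}, its leading partition is $\nu$. So the window has span at least $r$.
\end{proof}

\subsection{A basis in $G_n$}
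Let $d=\gcd(k+1,r-1)$. By \eqref{min}, $t^{(k+1)/d}q^{(r-1)/d}$ is a primitive $d$-th root of unity. Choose $u_0$ with $u_0^{(r-1)/d}=t$, and put $\omega=qu_0^{(k+1)/d}$. Then $\omega^{(r-1)/d}$ is a primitive $d$-th root of unity, and the curve
\[
t(u)=u^{(r-1)/d},\qquad q(u)=\omega u^{-(k+1)/d}
\]
passes through our parameters at $u=u_0$.

We use \cite[Lemma 2.3 and Theorem 2.4]{FJMM}. They state that the Macdonald polynomials $P_\la(x;q(u),t(u))$, for $(k,r,n)$-admissible $\la$, are well defined. They also state that these polynomials form a basis of the space $I_n$ of symmetric polynomials over $\C(u)$ which vanish whenever
\begin{equation}\label{generic}
x_{i+1}=t(u)q(u)^{a_i}x_i\quad(1\le i\le k),\qquad a_i\in\Z_{\ge0},\quad a_1+\dots+a_k\le r-1 .
\end{equation}

By triangularity, for each admissible $\la$ there is a unique $\widetilde P_\la\in I_n$ in which $m_\la$ has coefficient $1$ and no other $m_\mu$ with admissible $\mu$ occurs.

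\begin{theorem}\label{limit}
Assume \eqref{min}. The polynomials $\widetilde P_\la$ have no pole at $u=u_0$, and their values there form a basis of $G_n$. In particular, $\ch G_n=\sum v^{|\la|}$, where the sum is over the $(k,r,n)$-admissible partitions.
\end{theorem}
\begin{proof}
Fix a degree, and let $m$ be the number of admissible partitions of that weight. Let $\mc O\subset\C(u)$ be the local ring at $u_0$. Let $\mc L$ consist of the elements of $I_n$ of this degree with coefficients in $\mc O$. It is a direct summand of rank $m$ in the free module of all symmetric polynomials of this degree over $\mc O$. So its specialization $\overline{\mc L}$ at $u_0$ has dimension $m$.

We show that $\overline{\mc L}\subset G_n$. Take $f\in\mc L$ and an exponent vector $s$ of depth $c$. If $c=0$, we just specialize \eqref{generic}. Let $c>0$, so that $M$ is finite, and put $Q=q(u)^M$. This function is non-constant and equals $1$ at $u_0$. Substitute
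\[
x_{i+1}=t(u)q(u)^{s_i}z_ix_i\qquad(1\le i\le k)
\]
in $f$, and expand the result in the Newton basis:
\[
f=\sum_{b\in\Z_{\ge0}^k}C_b\prod_{i=1}^k\prod_{a=0}^{b_i-1}(z_i-Q^a),\qquad C_b\in\mc O[x_1,x_{k+2},\dots,x_n].
\]
By \eqref{generic}, $f$ vanishes at $z=(Q^{b_1},\dots,Q^{b_k})$ whenever $|b|\le c$. The powers of $Q$ are distinct, so induction on $|b|$ gives $C_b=0$ for $|b|\le c$. At $u=u_0$ all the remaining terms lie in $(z_1-1,\dots,z_k-1)^{c+1}$. Since $x_1,z_1,\dots,z_k,x_{k+2},\dots,x_n$ are local coordinates near the wheel, the specialization of $f$ vanishes there to order at least $c+1$.

By Corollary \ref{lead}, taking the coefficients of the admissible $m_\la$ embeds this graded component of $G_n$ in $\C^m$. Hence the component equals $\overline{\mc L}$, and the embedding is an isomorphism. The corresponding map $\mc L\to\mc O^m$ is then an isomorphism as well. The preimages of the standard basis vectors are the $\widetilde P_\la$.
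\end{proof}

\begin{cor}
Assume \eqref{min}. The symmetric polynomials which simply vanish on all wheels of this section have the character of the $(k,r,n)$-admissible partitions, for all $n$, if and only if the order of $q$ is at least $r$.
\end{cor}
\begin{proof}
If $M\ge r$, every wheel has depth zero, and the space is $G_n$. If $M<r$, there is a wheel $W$ of positive depth. The wheels form finitely many $\C^\times$-orbits in $\C^{k+1}/\Sn_{k+1}$, so near $W$ they form a smooth curve in a smooth variety of dimension $k+1\ge2$. Some symmetric polynomial therefore vanishes on all wheels and has order exactly one at $W$. So for $n=k+1$ the space strictly contains $G_{k+1}$.
\end{proof}

For the parameters of \cite{FJMMT} we have $M=r-1$. The limit of the generic space is then defined by double vanishing at $(x,tx,\dots,t^kx)$ and simple vanishing on the wheels with $|s|=r-1$. For $q=1$ and any $r$, Theorem \ref{limit} and Corollary \ref{power} show that the limit is the $r$-th power of the wheel ideal for $\{t\}$, with the explicit basis \eqref{floor}.

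\begin{thebibliography}{FJMMT}

\bibitem[C]{C} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. 138 (1998), 263--292.

\bibitem[CMSS]{CMSS} A. Conner, M. Micha{\l}ek, M. Schindler and B. Szendr\H oi, \emph{Polynomial systems admitting a simultaneous solution}, arXiv:2306.02085.

\bibitem[DEP]{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. 56 (1980), 129--165.

\bibitem[DMN]{DMN} A. De Stefani, J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Blowup algebras of determinantal ideals in prime characteristic}, arXiv:2109.00592.

\bibitem[FJLMM]{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa and E. Mukhin, \emph{Bosonic formulas for $(k,l)$-admissible partitions}, Ramanujan J. 7 (2003), 485--517.

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. 2003, no. 18, 1015--1034; arXiv:math/0209042.

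\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, \emph{Symmetric polynomials vanishing on the diagonals shifted by roots of unity}, arXiv:math/0209126.

\bibitem[GK]{GK} C. Greene and D. J. Kleitman, \emph{The structure of Sperner $k$-families}, J. Combin. Theory Ser. A 20 (1976), 41--68.

\bibitem[Ka]{Ka} M. Kasatani, \emph{Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$}, arXiv:math/0501272.

\bibitem[KMSV]{KMSV} M. Kasatani, T. Miwa, A. N. Sergeev and A. P. Veselov, \emph{Coincident root loci and Jack and Macdonald polynomials for special values of the parameters}, Contemp. Math. 417, Amer. Math. Soc., 2006.

\bibitem[Kn]{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

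\bibitem[S]{S} S. Sullivant, \emph{Combinatorial symbolic powers}, arXiv:math/0608542.

\end{thebibliography}

\end{document}
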